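\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Hs}{\mathcal{H}^1}
\newcommand{\ul}[1]{\underline{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries A Coupling Proof of the Hydrodynamic Limit of the
Symmetric Zero-Range Process with Slow Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
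Consider the symmetric zero-range process on $\{1,\ldots,N-1\}$ with a non-decreasing jump rate and with reservoirs of strength $N^{-\theta}$, $\theta\ge1$. Ara\'ujo, Gon\c{c}alves, Neumann and Ricciuti proved that its empirical density converges to the weak solution of a nonlinear heat equation with Robin or Neumann boundary conditions. We give a short proof of their theorem, based on one Gronwall estimate in a discrete $H^{-1}$ norm for a coupling with a stationary process. No replacement lemma, tightness argument, entropy bound or spectral gap is needed, and uniqueness of weak solutions is a by-product.
\end{abstract}

\section{Introduction}
A hydrodynamic limit explains how a deterministic diffusion equation arises from the random motion of many particles. If the system exchanges particles with reservoirs, it should also explain the boundary conditions. For the symmetric \textit{exclusion process} with reservoirs slowed down by a factor $N^{-\theta}$, these are of Dirichlet, Robin or Neumann type according to whether $\theta<1$, $\theta=1$ or $\theta>1$; see \cite{bmns17}.

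In the \textit{zero-range process} of \cite{spi70}, a site holding $k$ particles sends one to each neighbour at rate $g(k)$. The drift of the density is then linear in $g(\eta)$ and not in $\eta$, and the expected limit is the nonlinear equation $\partial_t\rho=\Delta\Phi(\rho)$. On the torus, the classical derivation is the entropy method of \cite{gpv88}, in which the one-block and two-block estimates replace averages of $g(\eta)$ by a function of the local density; see \cite[Chapter 5]{kl99}. With reservoirs, the stationary state is still a product measure \cite{lms05}. Tightness and a heuristic derivation of the limit for $\theta\ge1$ were given in \cite{fmn21}, and the full result is due to Ara\'ujo, Gon\c{c}alves, Neumann and Ricciuti \cite{agnr25}. Their proof follows the entropy method. It uses block estimates in the bulk and at the boundary, the equivalence of ensembles, spectral gap bounds on one and two boxes, an energy estimate, and a uniqueness theorem based on a dual parabolic problem. The result has since been used in \cite{agnr26} to study how the solution depends on the strength of the reservoirs, and the stationary fluctuations are described in \cite{gnr26}.

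\vspace{1em}
\textbf{Our Contribution.}
We prove the main theorem of \cite{agnr25} without any of the tools just listed. Run two zero-range processes $\eta$ and $\xi$ under the basic coupling, and consider the square of their distance in a discrete $H^{-1}$ norm. The drift lowers it at rate $\frac2N\sum_x(\eta(x)-\xi(x))(g(\eta(x))-g(\xi(x)))$. The noise comes only from jumps that one process makes without the other, and raises it at rate at most $\frac2N\sum_x|g(\eta(x))-g(\xi(x))|$. Since $g$ is non-decreasing and occupation numbers are \emph{integers},
\begin{equation}\label{eq:idea}
    |g(j)-g(k)|\le (j-k)\,(g(j)-g(k)).
\end{equation}
The drift therefore compensates the noise at every site and in every configuration, and no local averaging is required.

We use this with a process $\xi$ whose law is explicit. By adding sources and sinks in the bulk, a product measure with a prescribed smooth profile can be made stationary. Comparison with this process shows that the distance from $\eta_t$ to a weak solution $\rho_t$ can only grow slowly at times when $\rho_t$ is close to the prescribed profile. As the profile is arbitrary, the distance remains zero in the limit. The argument applies to every weak solution and every sequence of initial measures with the right profile. The stochastic domination assumed in \cite{agnr25} serves here only to bound the initial profile, which ensures that a weak solution exists.

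Several of the ingredients are borrowed. The monotonicity of nonlinear diffusions in $H^{-1}$ is classical \cite{bre71}, and identifying a solution by testing it against arbitrary fixed states is the idea behind Minty's method \cite{min62} and B\'enilan's integral solutions \cite{ben72}. Estimates in $H^{-1}$, or in $L^2$ for height variables, were used for Ginzburg--Landau models in \cite{cy92} and \cite{fs97}. Coupling an attractive system to stationary ones is the method of \cite{rez91} in the hyperbolic scaling, extended to open systems in \cite{bah12}. Our stationary processes are Jackson networks \cite{jac63}. The work closest in purpose is \cite{mmm24}, which avoids block estimates by combining the $L^1$ contraction of the basic coupling with a consistency estimate that relies on a Poincar\'e inequality. It gives convergence rates, which we do not, but concerns the torus, smooth positive solutions and linearly growing $g$. We are not aware of an earlier use of \eqref{eq:idea} in place of a replacement lemma.

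\vspace{1em}
\textbf{Future Work.}
We do not treat $\theta<1$, where Dirichlet conditions are expected. The compensation of noise by drift holds for every $\theta$, so the work would lie in adapting the discretisation of Section \ref{sec:profiles}. Monotonicity of $g$, on the other hand, is essential to the method.

\vspace{1em}
\textbf{Outline.}
Section \ref{sec:model} defines the process and the equation and states Theorem \ref{thm:main}. Convergence and uniqueness are proved in Section \ref{sec:proof}, whose main step is Proposition \ref{prop:coupling}. Appendix \ref{sec:existence} constructs the weak solution by a deterministic argument.

\section{The Model and Statement of Results}\label{sec:model}
For $N\ge3$, set $I_N:=\{1,\ldots,N-1\}$ and $\Omega_N:=\mathbb{N}^{I_N}$, where $\mathbb N=\{0,1,\ldots\}$, and let $\{e_x\}_{x\in I_N}$ be the canonical basis of $\mathbb{R}^{I_N}$. Functions of one variable act on vectors coordinatewise. The jump rate $g:\mathbb{N}\to[0,\infty)$ satisfies, as in \cite{agnr25},
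\begin{equation}\label{eq:g}
    g(0)=0<g(1),\qquad g\text{ is non-decreasing},\qquad g^*:=\sup_{k\ge0}\,\{g(k+1)-g(k)\}<\infty.
\end{equation}
Fix $T>0$, $\theta\ge1$, $\kappa>0$ and $\alpha,\beta,\lambda,\delta\ge0$. Put $\kappa_N:=\kappa N^{1-\theta}$ and $\tilde\kappa:=\lim_N\kappa_N$, so that $\tilde\kappa=\kappa$ if $\theta=1$ and $\tilde\kappa=0$ if $\theta>1$. Injection and removal are described by the vectors
\begin{equation*}
    b:=N\kappa_N(\alpha e_1+\beta e_{N-1}),\qquad c:=N\kappa_N(\lambda e_1+\delta e_{N-1}).
\end{equation*}
The process $\{\eta_t,t\ge0\}$ is the Markov chain on $\Omega_N$ with generator
\begin{equation}\label{eq:generator}
\begin{split}
    L_{b,c}F(\eta):={}&N^2\sum_{\substack{x,y\in I_N\\|x-y|=1}}g(\eta(x))\,[F(\eta-e_x+e_y)-F(\eta)]\\
    &+\sum_{x\in I_N}\Big\{c(x)g(\eta(x))\,[F(\eta-e_x)-F(\eta)]+b(x)\,[F(\eta+e_x)-F(\eta)]\Big\}.
\end{split}
\end{equation}
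This is the diffusively rescaled generator $N^2\mathcal{L}^N$ of \cite{agnr25}. We write $\prob_\mu$ for the law of the process started from $\mu$. Applying \eqref{eq:generator} to the coordinates shows that the drift of $\eta_t$ is $b-Ag(\eta_t)$, where
\begin{equation}\label{eq:A}
    (Af)(x):=N^2\sum_{y\in I_N:\,|y-x|=1}[f(x)-f(y)]+c(x)f(x).
\end{equation}

\subsection{Invariant Measures}
Let $g(k)!:=g(1)\cdots g(k)$, with $g(0)!:=1$. The series $Z(\varphi):=\sum_{k\ge0}\varphi^k/g(k)!$ has radius of convergence $\varphi^*=\lim_kg(k)\in(0,\infty]$. Since $g\le\varphi^*$, it tends to infinity as $\varphi\uparrow\varphi^*$. Consequently, $R(\varphi):=\varphi Z'(\varphi)/Z(\varphi)$ is a smooth bijection from $[0,\varphi^*)$ to $[0,\infty)$ with $R'>0$; see \cite[Section 2.3]{kl99}. We set $\Phi:=R^{-1}$.

Given $\varphi:I_N\to[0,\varphi^*)$, let $\nu_\varphi$ be the product measure on $\Omega_N$ under which $\eta(x)=k$ with probability $\varphi(x)^k/(Z(\varphi(x))g(k)!)$. Under $\nu_\varphi$, the variable $\eta(x)$ has finite moments of all orders and mean $R(\varphi(x))$. A shift of the summation index gives, for bounded $F$,
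\begin{equation}\label{eq:shift}
    E_{\nu_\varphi}[g(\eta(x))F(\eta)]=\varphi(x)\,E_{\nu_\varphi}[F(\eta+e_x)].
\end{equation}
In particular, $g(\eta(x))$ has mean $\varphi(x)$.

If $\lambda+\delta>0$, the solution of $A\bar\varphi_N=b$ and its limit profile are
\begin{align*}
    \bar\varphi_N(x)&=\frac{\frac{\kappa_N}{N}\{\alpha\delta(N-1-x)+\beta\lambda(x-1)\}+\alpha+\beta}{\frac{\kappa_N}{N}\lambda\delta(N-2)+\lambda+\delta},\\
    \bar\varphi(u)&=\frac{\tilde\kappa\{\alpha\delta(1-u)+\beta\lambda u\}+\alpha+\beta}{\tilde\kappa\lambda\delta+\lambda+\delta},
\end{align*}
and $\max_x|\bar\varphi_N(x)-\bar\varphi(x/N)|\to0$. The stationary state of the process is $\bar\nu_N:=\nu_{\bar\varphi_N}$; see \cite{lms05}.\footnote{The formula displayed in \cite[Lemma 2.1]{agnr25} is the case $\kappa=1$.} It is defined for large $N$, with a finite limiting density $R(\bar\varphi)$, under the condition
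\begin{equation}\label{eq:subcritical}
    \lambda+\delta>0\qquad\text{and}\qquad\max_{[0,1]}\bar\varphi<\varphi^*.
\end{equation}
We write $\mu\le\nu$ if $\int F\de\mu\le\int F\de\nu$ for every non-negative $F$ which is non-decreasing in each coordinate.

\subsection{The Hydrodynamic Equation}
Let $\langle\cdot,\cdot\rangle$ denote the integral of a product over $[0,1]$, and let $\Hs$ be the Sobolev space $H^1(0,1)$. Its elements are identified with their continuous versions, and it embeds compactly in $C([0,1])$. For an integrable $\gamma:[0,1]\to[0,\infty)$, consider
\begin{equation}\label{eq:pde}
    \begin{cases}
    \partial_t\rho=\Delta\Phi(\rho),\qquad \rho_0=\gamma,\\
    \partial_u\Phi(\rho_t)(0)=\tilde\kappa\,(\lambda\Phi(\rho_t)(0)-\alpha),\\
    \partial_u\Phi(\rho_t)(1)=\tilde\kappa\,(\beta-\delta\Phi(\rho_t)(1)).
    \end{cases}
\end{equation}
We use the same notion of solution as \cite{agnr25}.

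\begin{definition}\label{def:weak}
A function $\rho:[0,T]\times[0,1]\to[0,\infty)$ is a \textit{weak solution} of \eqref{eq:pde} if:
\begin{enumerate}[i)]
\item $\rho\in L^2([0,T]\times[0,1])$;
\item $w:=\Phi(\rho)$ belongs to $L^2([0,T],\Hs)$;
\item for every $t\in[0,T]$, $\rho_t$ is integrable and, for every $G\in C^{1,2}([0,T]\times[0,1])$,
\begin{align*}
    \langle\rho_t,G_t\rangle-\langle\gamma,G_0\rangle=\int_0^t\Big\{&\langle\rho_s,\partial_sG_s\rangle+\langle w_s,\Delta G_s\rangle-w_s(1)\partial_uG_s(1)+w_s(0)\partial_uG_s(0)\\
    &+\tilde\kappa(\alpha-\lambda w_s(0))G_s(0)+\tilde\kappa(\beta-\delta w_s(1))G_s(1)\Big\}\de s.
\end{align*}
\end{enumerate}
\end{definition}

\subsection{The Hydrodynamic Limit}
The empirical measure $\pi^N_t$ on $[0,1]$ is defined by $\langle\pi^N_t,H\rangle:=\frac1N\sum_{x\in I_N}\eta_t(x)H(x/N)$.

\begin{definition}
Probability measures $\mu^N$ on $\Omega_N$ are \textit{associated} to $\gamma$ if, for every $H\in C([0,1])$, $\langle\pi^N_0,H\rangle$ converges to $\langle\gamma,H\rangle$ in probability under $\prob_{\mu^N}$.
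\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:g} and $\theta\ge1$. Let $\gamma:[0,1]\to[0,\infty)$ be integrable, and let $\{\mu^N\}_N$ be associated to $\gamma$.
\begin{enumerate}[i)]
\item Equation \eqref{eq:pde} has at most one weak solution. If $\rho$ is a weak solution, then for all $t\in[0,T]$, $H\in C([0,1])$ and $\iota>0$,
\begin{equation}\label{eq:lln}
    \lim_{N\to\infty}\prob_{\mu^N}\big\{|\langle\pi^N_t,H\rangle-\langle\rho_t,H\rangle|>\iota\big\}=0.
\end{equation}
\item If \eqref{eq:subcritical} holds and $\mu^N\le\bar\nu_N$ for all large $N$, then a weak solution exists.
\end{enumerate}
\end{theorem}

\begin{remark}
The two items together give \cite[Theorem 2.12]{agnr25}, without the hypothesis $H(\mu^N|\bar\nu_N)\lesssim N$ and without the spectral gap assumption. Condition \eqref{eq:subcritical} belongs to the setting of that theorem. The inequality $\bar\varphi_N<\varphi^*$ is stated in \cite{agnr25} for each $N$ and is used uniformly in $N$, to define the limiting density and to bound moments; see Remark 2.2 and Lemma 3.6 there, and \cite[Section 2.2]{gnr26}. In any case, item i) puts no restriction on the reservoir parameters.
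\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
This section proves item i); item ii) is proved in Appendix \ref{sec:existence}. Fix a weak solution $\rho$.

It suffices to prove \eqref{eq:lln} for \emph{deterministic} initial configurations such that $\pi^N_0\to\gamma(u)\de u$ weakly. Indeed, weak convergence of finite measures on $[0,1]$ is metrisable, so association provides sets $S_N\subset\Omega_N$ with $\mu^N(S_N)\to1$ on which the distance from $\pi_0^N$ to $\gamma(u)\de u$ tends to zero uniformly. The probability in \eqref{eq:lln} is at most $\mu^N(S_N^c)$ plus the supremum of the same probability over starting points in $S_N$, and one can choose a starting point attaining this supremum up to $1/N$. From now on, $\eta_0$ is such a deterministic configuration.

We also fix $\eps\in(0,1]$ with $2\eps g^*\le1$, which will be sent to zero at the very end. The letter $C$ denotes constants depending only on $\eps$ and the parameters of the model. Terms written $o(1)$ or $O(\cdot)$ refer to $N\to\infty$ and are uniform in time. Unlike $C$, they may depend on the test profile $\psi$ introduced below.

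\subsection{A Discrete \texorpdfstring{$H^{-1}$}{H-1} Norm}
Equip $\mathbb{R}^{I_N}$ with the inner product $\langle f,h\rangle_N:=\frac1N\sum_xf(x)h(x)$ and its norm $\|\cdot\|_N$. With $\nabla f(x):=f(x+1)-f(x)$, summation by parts gives
\begin{equation}\label{eq:form}
    \langle Af,h\rangle_N=N\sum_{x=1}^{N-2}\nabla f(x)\nabla h(x)+\frac1N\sum_{x\in I_N}c(x)f(x)h(x).
\end{equation}
Thus $A$ is symmetric and non-negative. Define
\begin{equation*}
    \|f\|_+^2:=\langle f,(A+\eps)f\rangle_N,\qquad\langle v,h\rangle_-:=\langle v,(A+\eps)^{-1}h\rangle_N,\qquad\|v\|_-^2:=\langle v,v\rangle_-.
\end{equation*}
Then
\begin{equation}\label{eq:dual}
    \|v\|_-=\sup_{\|f\|_+\le1}\langle v,f\rangle_N\qquad\text{and}\qquad\eps\|v\|_-^2\le\|v\|_N^2.
\end{equation}

For a function $G$ on $[0,1]$, let $\ul G$ be the vector $\ul G(x):=G(x/N)$. For a vector $f$, let $\hat f$ be the continuous function which equals $f(x)$ at $x/N$, is affine between consecutive such points, and is constant on $[0,\frac1N]$ and on $[1-\frac1N,1]$. Integrating cell by cell, we find for $G\in\Hs$ that
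\begin{equation}\label{eq:interpolation}
    N\sum_{x=1}^{N-2}\nabla f(x)\nabla\ul G(x)=\langle\hat f',G'\rangle\qquad\text{and}\qquad\|\hat f\|_{L^2}^2\le2\|f\|_N^2.
\end{equation}
Taking $G=\hat f$ and using the Sobolev embedding, we obtain
\begin{equation}\label{eq:sobolev}
    \|\hat f\|_\infty+\|\hat f\|_{\Hs}\le C\|f\|_+.
\end{equation}

\begin{lemma}[Size of a Jump]\label{lemma:jumps}
For $x,y\in I_N$ with $|x-y|=1$,
\begin{equation*}
    N^2\|e_y-e_x\|_-^2\le\frac1N,\qquad c(x)\|e_x\|_-^2\le\frac1N,\qquad\|e_x\|_-^2\le\frac{C}{N^2}.
\end{equation*}
\end{lemma}
\begin{proof}
If $\|f\|_+\le1$, then $(f(y)-f(x))^2\le1/N$ and $c(x)f(x)^2\le N$ by \eqref{eq:form}, while $f(x)^2\le C$ by \eqref{eq:sobolev}. Since $\langle e_x,f\rangle_N=f(x)/N$, the three bounds follow from \eqref{eq:dual}.
\end{proof}

\subsection{Discretisation and Test Profiles}\label{sec:profiles}
For $w,G\in\Hs$, let
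\begin{equation*}
    \mathcal{F}(w,G):=-\langle w',G'\rangle+\tilde\kappa(\alpha-\lambda w(0))G(0)+\tilde\kappa(\beta-\delta w(1))G(1).
\end{equation*}
For time-independent $G\in C^2([0,1])$, an integration by parts turns Definition \ref{def:weak} iii) into
\begin{equation*}
    \langle\rho_t,G\rangle=\langle\gamma,G\rangle+\int_0^t\mathcal{F}(\Phi(\rho_s),G)\de s.
\end{equation*}
By density, this holds for all $G\in\Hs$. Define $r_t\in\mathbb{R}^{I_N}$ by requiring $\langle r_t,f\rangle_N=\langle\rho_t,\hat f\rangle$ for all $f$. Then $t\mapsto r_t$ is absolutely continuous and, for almost every $t$,
\begin{equation}\label{eq:rdot}
    \langle\dot r_t,f\rangle_N=\mathcal{F}(\Phi(\rho_t),\hat f)\qquad\text{for all }f\in\mathbb{R}^{I_N}.
\end{equation}
The quantity we shall estimate is
\begin{equation*}
    q(t):=\limsup_{N\to\infty}\E\big[\|\eta_t-r_t\|_-^2\big]\in[0,\infty].
\end{equation*}

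A \textit{test profile} is a linear combination $\psi$, with rational coefficients, of finitely many of the functions $\cos(j\pi u)$, $j\ge0$, such that $0<\psi<\varphi^*$ on $[0,1]$. There are countably many test profiles. For each of them, set
\begin{equation*}
    D_\psi(t):=\|\rho_t-R(\psi)\|_{L^2}^2+\|\Phi(\rho_t)-\psi\|_{\Hs}^2.
\end{equation*}
Items i) and ii) of Definition \ref{def:weak} say precisely that $D_\psi$ is integrable on $[0,T]$.

\begin{lemma}\label{lemma:profiles}
For almost every $t\in[0,T]$:
\begin{enumerate}[i)]
\item $\inf_\psi D_\psi(t)=0$, where the infimum is over test profiles;
\item for every test profile, $\|r_t-R(\ul\psi)\|_N^2+\|b-A\ul\psi-\dot r_t\|_-^2\le CD_\psi(t)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Take $t$ such that $\rho_t\in L^2$ and $w:=\Phi(\rho_t)\in\Hs$, and let $w_n:=(w\vee\Phi(\frac1n))\wedge\Phi(n)$. Then $R(w_n)=(\rho_t\vee\frac1n)\wedge n$ converges to $\rho_t$ in $L^2$. Also $w_n\to w$ in $\Hs$, because $w_n'=w'\mathbf{1}_{\{1/n<\rho_t<n\}}$ and $w'=0$ almost everywhere on $\{w=0\}$. Rational cosine polynomials are dense in $\Hs$, as one sees by expanding the derivative in a sine series. A sequence of them converging to $w_n$ in $\Hs$ converges uniformly. Since $w_n$ takes values in a compact subset of $(0,\varphi^*)$, the terms of this sequence are eventually test profiles, and their images under $R$ converge uniformly to $R(w_n)$.

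ii) For any vector $f$,
\begin{equation*}
    \langle r_t-R(\ul\psi),f\rangle_N=\langle\rho_t-R(\psi),\hat f\rangle+\frac1N\sum_{x\in I_N}f(x)\big\{\langle R(\psi),N\hat e_x\rangle-R(\psi(\tfrac xN))\big\}.
\end{equation*}
For $1<x<N-1$, the function $N\hat e_x$ is a probability density supported within distance $1/N$ of $x/N$, so the expression in braces is $O(1/N)$. At the two end sites it is $O(1)$. The last term is therefore at most $o(1)\|f\|_N$, and \eqref{eq:interpolation} gives the bound on $\|r_t-R(\ul\psi)\|_N^2$. Next, by \eqref{eq:form} and \eqref{eq:interpolation},
\begin{equation*}
    \langle b-A\ul\psi,f\rangle_N=-\langle\psi',\hat f'\rangle+\kappa_N\big(\alpha-\lambda\psi(\tfrac1N)\big)\hat f(0)+\kappa_N\big(\beta-\delta\psi(1-\tfrac1N)\big)\hat f(1),
\end{equation*}
which differs from $\mathcal{F}(\psi,\hat f)$ by at most $o(1)\|\hat f\|_\infty$. Moreover,
\begin{equation*}
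    |\mathcal{F}(\psi,\hat f)-\mathcal{F}(\Phi(\rho_t),\hat f)|\le C\|\psi-\Phi(\rho_t)\|_{\Hs}\|\hat f\|_{\Hs}.
\end{equation*}
The remaining bound now follows from \eqref{eq:rdot}, \eqref{eq:sobolev} and \eqref{eq:dual}.
\end{proof}

\subsection{A Stationary Process with a Prescribed Profile}
Given a test profile $\psi$, define the number $K$ and the vector $a$ by
\begin{equation*}
    K:=1+\frac{2\|\psi''\|_\infty}{\min\psi},\qquad a:=(A+K)\ul\psi.
\end{equation*}
Because $\psi'(0)=\psi'(1)=0$, the first term of \eqref{eq:A} with $f=\ul\psi$ is bounded in absolute value by $2\|\psi''\|_\infty$ at every site, including the two ends. Hence $a(x)>0$ for all $x$. Also, $\sum_xa(x)=\sum_x(c(x)+K)\ul\psi(x)=O(N)$.

Let $\{\xi_t,t\ge0\}$ be the chain with generator $L_{a,c+K}$ and initial law $\nu_{\ul\psi}$. It has the same bulk jumps and boundary removals as $\eta_t$. Its injection rate at $x$ is $a(x)$, and it undergoes additional removals at every site $x$ at rate $Kg(\xi(x))$. The first assertion below is a case of Jackson's theorem \cite{jac63}.

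\begin{lemma}\label{lemma:stationary}
For every $t\ge0$, the law of $\xi_t$ is $\nu_{\ul\psi}$. Consequently,
\begin{equation}\label{eq:concentration}
    \E\big[\|\xi_t-R(\ul\psi)\|_-^2\big]+\E\big[\|g(\xi_t)-\ul\psi\|_-^2\big]=O(1/N).
\end{equation}
\end{lemma}
\begin{proof}
For bounded $F$, put $d(x):=E_{\nu_{\ul\psi}}[F(\xi+e_x)-F(\xi)]$. By \eqref{eq:shift},
\begin{align*}
    E_{\nu_{\ul\psi}}[L_{a,c+K}F]&=N^2\sum_{|x-y|=1}\ul\psi(x)[d(y)-d(x)]+\sum_x\big\{a(x)-(c(x)+K)\ul\psi(x)\big\}d(x)\\
    &=\sum_x\big(a-(A+K)\ul\psi\big)(x)\,d(x)=0.
\end{align*}
The chain is irreducible. It does not explode, since particles are injected at a constant total rate and only finitely many states have a given number of particles. For an irreducible non-explosive chain, a probability measure annihilated by the generator is invariant \cite[Theorems 3.5.3 and 3.5.5]{nor97}.

Each of the two vectors in \eqref{eq:concentration} has independent centred coordinates with variances $O(1)$, as $\max\psi<\varphi^*$ and $g(k)\le g^*k$. For such a vector $X$, Lemma \ref{lemma:jumps} gives $\E[\|X\|_-^2]=\sum_x\E[X(x)^2]\,\|e_x\|_-^2=O(1/N)$.
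\end{proof}

\subsection{The Coupling Estimate}
We need \eqref{eq:idea} with a little room to spare: if $j,k\in\mathbb{N}$ and $\sigma=g(j)-g(k)$, then
\begin{equation}\label{eq:integer}
    |\sigma|-(j-k)\sigma+\eps\sigma^2\le\eps(g^*)^2.
\end{equation}
To check this, let $n:=|j-k|$. By \eqref{eq:g}, we have $|\sigma|\le g^*n$, and the left-hand side equals $|\sigma|(1-n+\eps|\sigma|)$. It vanishes for $n=0$ and is at most $\eps(g^*)^2$ for $n=1$. For $n\ge2$ it is non-positive, since $\eps|\sigma|\le n/2\le n-1$.

\begin{proposition}[Coupling Estimate]\label{prop:coupling}
For every test profile $\psi$ and all $0\le s\le t\le T$,
\begin{equation}\label{eq:main}
    e^{-2t}q(t)\le e^{-2s}q(s)+\int_s^t\big\{2\eps(g^*)^2+CD_\psi(\tau)\big\}\de\tau.
\end{equation}
\end{proposition}
\begin{proof}
\textbf{The Coupling.} The processes $\eta$ and $\xi$ have two kinds of transition in common: a jump from $x$ to a neighbour, to which we give the weight $N^2$, and a removal at $x\in\{1,N-1\}$, to which we give the weight $c(x)$. Call these the \textit{moves at $x$}. There are exactly two moves at every site. A move at $x$ with weight $\omega$ is performed by both processes together at rate $\omega\min\{g(\eta(x)),g(\xi(x))\}$, and only by the one with the larger value of $g$ at rate $\omega|g(\eta(x))-g(\xi(x))|$. All injections, and the additional removals of $\xi$, are performed separately. The two marginals have the required generators. Set
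\begin{equation*}
    \zeta_t:=(\eta_t-r_t)-(\xi_t-R(\ul\psi)),\qquad\sigma_t:=g(\eta_t)-g(\xi_t).
\end{equation*}
By \eqref{eq:concentration} and the triangle inequality,
\begin{equation}\label{eq:same}
    q(t)=\limsup_{N\to\infty}\E\big[\|\zeta_t\|_-^2\big]\qquad\text{for all }t\in[0,T].
\end{equation}

\textbf{Dynkin's Formula.} The drift of $\zeta_t$ is
\begin{equation*}
    b-Ag(\eta_t)-\dot r_t-a+(A+K)g(\xi_t)=-A\sigma_t+h_t,
\end{equation*}
where $h_t:=(b-A\ul\psi-\dot r_t)+K(g(\xi_t)-\ul\psi)$. Up to time $T$, the total number of particles of the pair is bounded by its initial value plus a Poisson variable, and so has all moments. The jump rates grow at most linearly in this number. Dynkin's formula therefore applies to $\|\zeta_t\|_-^2$, which is a quadratic polynomial in $(\eta_t,\xi_t)$ with absolutely continuous coefficients. Its expectation is absolutely continuous and, for almost every $t$,
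\begin{equation}\label{eq:dynkin}
    \frac{\mathrm d}{\mathrm dt}\E\big[\|\zeta_t\|_-^2\big]=\E\big[\Gamma_t-2\langle\zeta_t,A\sigma_t\rangle_-+2\langle\zeta_t,h_t\rangle_-\big].
\end{equation}
Here $\Gamma_t$ is the sum, over all transitions of the pair, of the rate times the squared $\|\cdot\|_-$ norm of the resulting change in $\eta-\xi$.

\textbf{The Three Terms.} Joint moves do not change $\eta-\xi$. By Lemma \ref{lemma:jumps}, each of the two moves at $x$ contributes at most $|\sigma_t(x)|/N$ when performed by one process alone. The third bound of that lemma handles the other transitions, so
\begin{equation}\label{eq:noise}
    \Gamma_t\le\frac2N\sum_x|\sigma_t(x)|+\frac{C}{N^2}\sum_x\big\{b(x)+a(x)+Kg(\xi_t(x))\big\}.
\end{equation}
The last term has expectation $O(1/N)$.

Writing $A=(A+\eps)-\eps$, and then using Young's inequality twice together with \eqref{eq:dual}, we get
\begin{equation}\label{eq:drift}
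\begin{split}
    -2\langle\zeta_t,A\sigma_t\rangle_-&=-2\langle\eta_t-\xi_t,\sigma_t\rangle_N+2\langle r_t-R(\ul\psi),\sigma_t\rangle_N+2\eps\langle\zeta_t,\sigma_t\rangle_-\\
    &\le-2\langle\eta_t-\xi_t,\sigma_t\rangle_N+2\eps\|\sigma_t\|_N^2+\eps^{-1}\|r_t-R(\ul\psi)\|_N^2+\|\zeta_t\|_-^2.
\end{split}
\end{equation}
Finally, $2\langle\zeta_t,h_t\rangle_-\le\|\zeta_t\|_-^2+\|h_t\|_-^2$.

\textbf{Gronwall's Inequality.} By \eqref{eq:integer}, the terms containing $\sigma_t$ in the bounds \eqref{eq:noise} and \eqref{eq:drift} add up to
\begin{equation*}
    \frac2N\sum_x\big\{|\sigma_t(x)|-(\eta_t(x)-\xi_t(x))\sigma_t(x)+\eps\sigma_t(x)^2\big\}\le2\eps(g^*)^2.
\end{equation*}
By Lemma \ref{lemma:profiles} ii) and \eqref{eq:concentration}, we have $\eps^{-1}\|r_t-R(\ul\psi)\|_N^2+\E[\|h_t\|_-^2]\le CD_\psi(t)+o(1)$. Note that $K$ enters only the $o(1)$ term. Hence \eqref{eq:dynkin} gives
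\begin{equation*}
    \frac{\mathrm d}{\mathrm dt}\E\big[\|\zeta_t\|_-^2\big]\le2\,\E\big[\|\zeta_t\|_-^2\big]+2\eps(g^*)^2+CD_\psi(t)+o(1).
\end{equation*}
Multiply by $e^{-2t}\le1$, integrate from $s$ to $t$, and let $N\to\infty$ using \eqref{eq:same}. This yields \eqref{eq:main}.
\end{proof}

\subsection{Conclusion}
\textbf{The Initial Condition.} We have $\langle\eta_0-r_0,f\rangle_N=\langle\pi^N_0,\hat f\rangle-\langle\gamma,\hat f\rangle$. By \eqref{eq:sobolev}, the functions $\hat f$ with $\|f\|_+\le1$ lie in a compact subset of $C([0,1])$ which does not depend on $N$. Weak convergence of finite measures is uniform on such a set, so \eqref{eq:dual} gives $q(0)=0$.

\vspace{.6em}
\textbf{Optimising over Test Profiles.} Neither $p(t):=e^{-2t}q(t)$ nor the constant $C$ in \eqref{eq:main} depends on $\psi$. By \eqref{eq:main} with $s=0$, the function $p$ is finite. By \eqref{eq:main} again, for every test profile the map
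\begin{equation*}
    t\mapsto p(t)-\int_0^t\big\{2\eps(g^*)^2+CD_\psi(\tau)\big\}\de\tau
\end{equation*}
is non-increasing. Lebesgue's theorem on monotone functions shows that $p$ is differentiable almost everywhere, that $p(t)\le\int_0^tp'(\tau)\de\tau$ for every $t$, and that $p'\le2\eps(g^*)^2+CD_\psi$ almost everywhere. Taking the infimum over the countably many test profiles, Lemma \ref{lemma:profiles} i) gives $p'\le2\eps(g^*)^2$ almost everywhere. Therefore
\begin{equation}\label{eq:q}
    q(t)\le2\eps(g^*)^2\,te^{2t}\qquad\text{for all }t\in[0,T].
\end{equation}

\textbf{Convergence.} Let $H\in C^1([0,1])$. By \eqref{eq:form},
\begin{equation*}
    \|\ul H\|_+^2\le B:=\|H'\|_\infty^2+(1+\kappa\lambda+\kappa\delta)\|H\|_\infty^2,
\end{equation*}
and $B$ depends on neither $N$ nor $\eps$. We have $\langle\eta_t,\ul H\rangle_N=\langle\pi^N_t,H\rangle$. Also $\langle r_t,\ul H\rangle_N\to\langle\rho_t,H\rangle$, because the interpolation of $\ul H$ converges uniformly to $H$. Thus, by \eqref{eq:dual} and \eqref{eq:q},
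\begin{equation*}
    \limsup_{N\to\infty}\E\big[|\langle\pi^N_t,H\rangle-\langle\rho_t,H\rangle|^2\big]\le2B\eps(g^*)^2\,te^{2t}.
\end{equation*}
The left-hand side does not depend on $\eps$, so it vanishes. This proves \eqref{eq:lln} for $H\in C^1([0,1])$. The case $H=1$ controls the total mass, and uniform approximation then extends \eqref{eq:lln} to all continuous $H$.

\vspace{.6em}
\textbf{Uniqueness.} We have proved \eqref{eq:lln} for an arbitrary weak solution. If $\rho$ and $\tilde\rho$ are two of them, then $\langle\rho_t,H\rangle$ and $\langle\tilde\rho_t,H\rangle$ are limits in probability of the same sequence, for all $t$ and $H$. Hence $\rho_t=\tilde\rho_t$ almost everywhere for every $t$, and item i) is proved. \qed

\appendix
\section{Existence of Weak Solutions}\label{sec:existence}
We prove item ii) of Theorem \ref{thm:main} by a standard discretisation in space. By \eqref{eq:subcritical}, there is $\varphi_0<\varphi^*$ such that $\bar\varphi_N\le\varphi_0$ for all large $N$. Domination gives $E_{\mu^N}[\eta(x)]\le R(\bar\varphi_N(x))$. By association and Fatou's lemma, $\langle\gamma,H\rangle\le\langle R(\bar\varphi),H\rangle$ for every continuous $H\ge0$, so that
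\begin{equation}\label{eq:gamma}
    \gamma\le R(\bar\varphi)\quad\text{almost everywhere}.
\end{equation}
The particle system plays no further role.

\vspace{.6em}
\textbf{The Lattice Equation.} Consider the ordinary differential equation in $\mathbb{R}^{I_N}$
\begin{equation*}
    \dot z_t=b-A\Phi(z_t),\qquad z_0(x):=\min\Big\{N\int_{(x-1)/N}^{x/N}\gamma(u)\de u,\ R(\bar\varphi_N(x))\Big\}.
\end{equation*}
The vector field is Lipschitz on the box $\prod_x[0,R(\bar\varphi_N(x))]$. Recall that $b=A\bar\varphi_N$ has non-negative entries and that the off-diagonal entries of $A$ are non-positive. So the $x$-th component of the field is non-negative on the face $z(x)=0$ and non-positive on the face $z(x)=R(\bar\varphi_N(x))$. The solution therefore exists for all times and stays in the box.

\vspace{.6em}
\textbf{Energy Bounds.} Put $v_t:=\Phi(z_t)-\bar\varphi_N$ and $\mathcal{E}(t):=\langle v_t,Av_t\rangle_N$. Since $\dot z_t=-Av_t$,
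\begin{equation*}
    \mathcal{E}'(t)=-2\langle\Phi'(z_t)\dot z_t,\dot z_t\rangle_N\le0,\qquad\mathcal{E}(t)=-\frac{\mathrm d}{\mathrm dt}\,\frac1N\sum_x\int_0^{z_t(x)}\{\Phi(y)-\bar\varphi_N(x)\}\de y.
\end{equation*}
Hence $t\,\mathcal{E}(t)\le\int_0^T\mathcal{E}(s)\de s\le2\varphi_0R(\varphi_0)$ for $t\le T$. Let $w^N_t:=\widehat{\Phi(z_t)}$, which takes values in $[0,\varphi_0]$. The interpolation of the affine vector $\bar\varphi_N$ has bounded slope, so \eqref{eq:form} and \eqref{eq:interpolation} give a constant $M$, independent of $N$, such that
\begin{equation}\label{eq:energy}
    \int_0^T\|w^N_s\|_{\Hs}^2\de s\le M\qquad\text{and}\qquad\|w^N_t\|_{\Hs}^2\le\frac Mt\quad\text{for }0<t\le T.
\end{equation}

\textbf{Passage to the Limit.} For $G\in C^{1,2}([0,T]\times[0,1])$, equations \eqref{eq:form} and \eqref{eq:interpolation} and an integration by parts give
\begin{equation}\label{eq:lattice_weak}
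\begin{split}
    \frac{\mathrm d}{\mathrm dt}\langle z_t,\ul{G_t}\rangle_N={}&\langle z_t,\ul{\partial_tG_t}\rangle_N+\langle w^N_t,\Delta G_t\rangle-w^N_t(1)\partial_uG_t(1)+w^N_t(0)\partial_uG_t(0)\\
    &+\kappa_N(\alpha-\lambda w^N_t(0))G_t(\tfrac1N)+\kappa_N(\beta-\delta w^N_t(1))G_t(1-\tfrac1N).
\end{split}
\end{equation}
The right-hand side is bounded uniformly in $N$ and $t$. Apply the Arzel\`a--Ascoli theorem to $t\mapsto\langle z_t,\ul H\rangle_N$, for $H$ in a countable set of $C^2$ functions dense in $C([0,1])$. As $z_t$ is uniformly bounded, a diagonal argument gives a subsequence along which $\langle z_t,\ul H\rangle_N$ converges for all $t\in[0,T]$ and all continuous $H$. We work along this subsequence. At $t=0$ the limit is $\langle\gamma,H\rangle$, because by \eqref{eq:gamma} the minimum in the definition of $z_0$ changes the cell averages by a uniformly vanishing amount.

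For $t>0$, the sequence $\{w^N_t\}_N$ is relatively compact in $C([0,1])$ by \eqref{eq:energy}. Since $z_t(x)=R(w^N_t(x/N))$, any limit point $w$ satisfies $\langle R(w),H\rangle=\lim_N\langle z_t,\ul H\rangle_N$ for all continuous $H$. There is thus only one limit point $w_t$, and $w^N_t\to w_t$ uniformly on $[0,1]$.

Set $\rho_0:=\gamma$ and $\rho_t:=R(w_t)$ for $t>0$. This function is measurable and essentially bounded, which gives item i) of Definition \ref{def:weak}. Item ii) follows from \eqref{eq:energy}, the weak lower semicontinuity of the $\Hs$ norm and Fatou's lemma. Item iii) follows by integrating \eqref{eq:lattice_weak} in time and using dominated convergence. \qed

\end{document}
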